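\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\rS}{\mathrm S}
\newcommand{\Ko}{\mathrm K_0}
\newcommand{\bh}{\mathbf h}
\newcommand{\bV}{\mathbf V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathrm{Vec}_k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
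\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cre}{cr}

\title{The structure of representations of categories of $G$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite group $G$ and a field. We determine the Krull filtration of the category of finitely generated contravariant functors from finite free $G$-sets and surjections to vector spaces. Each layer is a product of explicit finite length categories, indexed by finite $G$-sets that need not be free. We classify the simple objects of the layers and give a basis of the Grothendieck group. For trivial $G$ in characteristic zero, we deduce the exact lattice spanned by the characters of finitely generated $\mathbf{FS}^{\mathrm{op}}$ modules, and the Krull--Gabriel dimension of the tensor powers of the standard representation of the Witt algebra.
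\end{abstract}

\maketitle

\section{Introduction}

Finitely generated modules over the category of finite sets and injections, and over several of its relatives, obey a structure theorem: each is built in finitely many steps from modules on an explicit list \cite{SSGL, SSGL2, Nagpal}. No such theorem has been available for $\FS\op$, the opposite of the category of finite sets and surjections; see \cite[\S1.1]{TostCat} and \cite[\S1.5]{SST}. Yet this category governs the homology of moduli spaces of stable curves \cite{TostDM} and the Kazhdan--Lusztig coefficients of braid matroids \cite{PY}. In this paper we prove a structure theorem for $\FS\op$, and more generally for its analogue for $G$-sets.

Throughout, $G$ is a finite group and $k$ is an arbitrary field. The category $\FS_G$ has finite free $G$-sets as objects and equivariant surjections as morphisms. An $\FS_G\op$ module is a functor $Y \mapsto M_Y$ from $\FS_G\op$ to $\Vect$. Its value $M_n$ on $G \times [n]$ is a representation of $G \wr \rS_n$. Sam--Snowden \cite{SSG} and Tosteson \cite{TostG} found strong restrictions on the Hilbert series of a finitely generated module. We address the question that lies behind those results:

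\begin{itemize}
\item From which pieces is a finitely generated $\FS_G\op$ module built, and what does each piece contribute to the sequence $(M_n)$?
\end{itemize}

\subsection{Standard modules and main results}
Finitely generated $\FS_G\op$ modules are noetherian \cite[Theorem 1.3.1]{SSG}, so they form an abelian category $\cM$. Its \textbf{Krull filtration} \cite{Gabriel} is defined by setting $\cK_{-1} = 0$ and letting $\cK_d$ consist of the modules that have finite length in $\cM/\cK_{d-1}$. The \textbf{Krull dimension} of $M$ is the least $d$ with $M \in \cK_d$.

It is convenient to add base points. Let $\cF$ be the category of pointed $G$-sets $Y_+ = Y \sqcup \{*\}$, with $Y$ finite and free, and all pointed equivariant maps. Then $\FS_G\op$ modules are equivalent to functors $\cF\op \to \Vect$ (Proposition \ref{doldkan}), and we identify the two.

A \textbf{congruence} on a $G$-set is a $G$-invariant equivalence relation. Let $T$ be any finite $G$-set with a $G$-fixed base point. We define a category $\cF_T$ whose objects are pairs $(X,\theta)$, where $X \in \cF$ and $\theta$ is a congruence with $X/\theta \cong T$. A morphism $(X',\theta') \to (X,\theta)$ is a map $g: X' \to X$ with $g^{-1}\theta = \theta'$. Let $\cL_T$ be the category of finite length functors $\cF_T\op \to \Vect$. The \textbf{standard module} attached to $L \in \cL_T$ is
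$$\omega_T L(X) = \bigoplus_{\theta \,:\, X/\theta \cong T} L(X,\theta).$$
A map $g: X' \to X$ acts on the summand $\theta$ by $g^*: L(X,\theta) \to L(X', g^{-1}\theta)$ if $X'/g^{-1}\theta \cong T$, and by zero if $X'/g^{-1}\theta$ is smaller than $T$.

Let $\ell(G/H)$ be the largest $\ell$ for which there is a chain of subgroups $H = H_0 < \dots < H_\ell = G$. The \textbf{height} of $T$ is $\hgt(T) = \sum_O (1 + \ell(O))$, where $O$ runs over the orbits other than the base point.

\begin{ex}
Let $G$ be trivial. The only pointed set of height $d$ is $T = [d]_+$. An object of $\cF_T$ is a pointed set together with $d$ unordered nonempty sets, so $\cF_T \simeq \Fin_* \times (\Fin_{\neq \emptyset} \wr \rS_d)$. The constant functor gives the $\FS\op$ module spanned by set partitions with $d$ blocks.
\end{ex}

\begin{ex}
Let $T = (G/H)_+$, and let $L(X,\theta)$ have as basis the isomorphisms $X/\theta \to T$. Then $M = \omega_T L$ has $M_n = k[G/H]^{\otimes n}$ for $n \geq 1$.
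\end{ex}

\begin{thm}\label{main}
Let $d \geq 0$, and let $T$ run over the isomorphism classes of pointed $G$-sets of height $d$.
\begin{enumerate}
\item The functors $\omega_T$ induce an equivalence $\prod_T \cL_T \simeq \cK_d/\cK_{d-1}$.
\item Every $M \in \cK_d$ lies in a natural exact sequence
$$0 \to M' \to M \to \bigoplus_T \omega_T L_T \to M'' \to 0$$
with $L_T \in \cL_T$ and $M', M'' \in \cK_{d-1}$.
\item The principal projective $Y \mapsto k[\FS_G(Y, G \times [n])]$ has Krull dimension $n(1 + \ell(G))$. In particular $\cM = \bigcup_d \cK_d$.
\end{enumerate}
\end{thm}

Next we list the pieces. A \textbf{shape} is a pointed equivariant map $D = (f: Z \to T)$ with $Z \in \cF$ and $T$ as above. An isomorphism of shapes is a compatible pair of isomorphisms of the sources and the targets. For $Y \in \FS_G$, let $\Omega_D(Y)$ be the set of factorizations
$$f : Z \overset{j}{\hookrightarrow} Y_+ \overset{g}{\twoheadrightarrow} T \qquad \text{such that } g^{-1}(*) \subseteq j(Z).$$
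The finite group $\Aut(D)$ acts freely on this set. For each representation $V$ of $\Aut(D)$ we construct in \S\ref{sec:simple} a standard module $B_{D,V}$ with
$$(B_{D,V})_Y = k[\Omega_D(Y)] \otimes_{\Aut(D)} V.$$

\begin{thm}\label{groth}
Let $(D,V)$ run over the isomorphism classes of pairs consisting of a shape $D = (Z \to T)$ and an irreducible representation of $\Aut(D)$.
\begin{enumerate}
\item The simple objects of $\cK_d/\cK_{d-1}$ are in bijection with the pairs such that $\hgt(T) = d$.
\item The classes $[B_{D,V}]$ form a $\mathbb Z$-basis of the Grothendieck group $\Ko(\cM)$.
\item If $M \in \cK_d$, then $[M]$ involves only pairs with $\hgt(T) \leq d$. If $M$ is a subquotient of a module finitely generated in degree $\leq n$, then $[M]$ involves only pairs in which $T - \{*\}$ has at most $n$ orbits.
\end{enumerate}
\end{thm}

Thus, in every characteristic, the sequence of classes $[M_n]$ is a finite integer combination of the explicit sequences $[(B_{D,V})_n]$, and each of these sequences occurs. This determines the group spanned by the possible sequences. We do not determine which of its elements come from actual modules rather than formal differences.

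For trivial $G$ the group has a simple form. Write $s_\lambda$ for the Schur functions, $\bh = h_1 + h_2 + \cdots$ for the sum of the complete symmetric functions, and square brackets for plethysm.

\begin{thm}\label{characters}
Let $M$ be a finitely generated $\FS\op$ module of Krull dimension $d$ in characteristic zero. Its Frobenius character has a unique expression as a finite sum
$$\ch(M) = \sum_{\lambda,\mu} c_{\lambda\mu}\, s_\lambda \cdot s_\mu[\bh].$$
The $c_{\lambda\mu}$ are integers, and they vanish for $|\mu| > d$. Each $s_\lambda \cdot s_\mu[\bh]$ is the character of a finitely generated module.
\end{thm}

This applies, for instance, to $n \mapsto H_i(\overline M_{g,n}, \mathbb Q)$, which is finitely generated by \cite{TostDM}. In \S\ref{sec:examples} we also show that the Krull dimension of an $\FS\op$ module equals its exponential growth rate, and that the $d$th tensor power of $k[x_1,\dots,x_n]$ has Krull dimension $d-1$ over the Witt algebra. The latter answers a question of Sam--Snowden--Tosteson \cite[\S1.6(d)]{SST}.

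\begin{remark}
The Hilbert series studied in \cite{SSG, TostG} records the class of the restriction of $M_n$ to $G^n$. Sam--Snowden proved that it is rational, and Tosteson expressed its possible denominators through the Brauer character table of $G$. Theorem \ref{groth} concerns the whole wreath product, and the module itself.

The strongest earlier results on characters are due to Tosteson \cite[\S1.3]{TostCat}. He expanded the character of an $\FS\op$ module as a possibly infinite sum of explicit class functions, and placed it in a finite dimensional space of such sums. He left open whether the first infinite sum permitted by his theorems occurs, and gave a heuristic suggesting that it may. Theorem \ref{characters} shows that it does not (Remark \ref{finite}). The general problem of computing Krull dimensions for combinatorial categories was raised in \cite[\S11]{SSGrob}.
\end{remark}

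\subsection{Proof Strategy}
The retractions of a larger free $G$-set onto $X$ allow tensors in $k[X]^{\otimes n}$ to operate on $M(X)$. Each congruence on $X$ determines a subspace of $k[X]$, and we define the support of an element by asking which products of these subspaces annihilate it. Different summands of a standard module have different supports, so a submodule must split along the summands up to an error of smaller support. A theorem of Conca--Herzog \cite{CH} on products of linear ideals then shows that standard modules account for everything. Finally we analyze $\cL_T$ by cross effects, in the sense of Eilenberg--Mac Lane \cite{EM}.

The functors $\omega_T$ and the form of Theorem \ref{main} are modeled on Djament's Grassmannian functor categories and his conjectural description of the Krull filtration for functors between vector spaces over a finite field \cite{Djament}. Parts (b) and (c) of Theorem \ref{standard} below are counterparts of Powell's simplicity theorem \cite{Powell} and Djament's vanishing theorem. Filtering by annihilators follows the theory of twisted commutative algebras \cite{SSGL2}. For the Witt algebra in one variable, statements in the spirit of part (b) are known for certain symmetric powers; see \cite[\S1.6(b)]{SST}, and \cite[Theorem 5.1]{Witt26} with the reference given there. Simple functors on finite sets were classified in characteristic zero by Wiltshire-Gordon \cite{WG}.

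\subsection{Notation}
\begin{itemize}
\item $\cS$ is the category of finite $G$-sets with a $G$-fixed base point (the \emph{pointed case}), or of all finite $G$-sets (the \emph{unpointed case}). Its coproduct is $\amalg$. The theorems above concern the pointed case. The definitions of $\cF_T$, $\cL_T$, $\omega_T$ and height make sense in both cases, and we treat both in Theorems \ref{general} and \ref{standard}.
\item $F_n \in \cS$ is the free object on $n$ generators, and $n$ is its \emph{rank}. The free objects form the full subcategory $\cF$.
\item A \emph{module} is a functor $M: \cF\op \to \Vect$, and $g^* = M(g)$. Ext groups are taken in the category of all modules.
\item For $S \in \cS$, the module $P_S$ is $Y \mapsto k[\Hom(Y,S)]$. Thus $P_S(F_n) = k[S]^{\otimes n}$, and we freely view tensors as linear combinations of maps.
\item For a congruence $\theta$ on $S$, we write $K_\theta$ for the kernel of $k[S] \to k[S/\theta]$. It is spanned by the $[a] - [b]$ with $(a,b) \in \theta$. The join of two congruences satisfies $K_{\theta \vee \eta} = K_\theta + K_\eta$.
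\item A finite set $\Sigma$ of isomorphism classes in $\cS$ is \emph{closed} if it is stable under subobjects and quotients.
\end{itemize}

\section{Supports and the Krull filtration}

We begin by justifying the use of base points. For trivial $G$ the following is Pirashvili's theorem \cite{Pirashvili}. Given an orbit $O$ of $Y \in \FS_G$, let $\kappa_O: Y_+ \to Y_+$ send $O$ to the base point and fix everything else.

\begin{prop}\label{doldkan}
In the pointed case, the formula $M_Y = M(Y_+)/\sum_O \kappa_O^* M(Y_+)$ gives an equivalence from modules to $\FS_G\op$ modules. It takes $P_{Y_+}$ to the sum of the principal projectives of the $G$-subsets $Y' \subseteq Y$. In particular $M(Y_+) \cong \bigoplus_{Y' \subseteq Y} M_{Y'}$.
\end{prop}
\begin{proof}
The $\kappa_O$ are commuting idempotents. Put $\eps_Y = \prod_O (1 - \kappa_O)$ and $Q_Y = \eps_Y P_{Y_+}$. Then $\Hom(Q_Y, M) = M_Y$ and $P_{Y_+} \cong \bigoplus_{Y' \subseteq Y} Q_{Y'}$, so the $Q_Y$ are finitely generated projective generators.

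Let $u: Y'_+ \to Y_+$ be any map in $\cF$. If $u$ misses an orbit then $\eps_Y u = 0$, and if $u$ sends an orbit of $Y'$ to the base point then $u \eps_{Y'} = 0$. Otherwise $u$ lies in $\FS_G$. In that case $\kappa_O u = u \prod_{O' \subseteq u^{-1}O} \kappa_{O'}$ with a nonempty product, so $\eps_Y u \eps_{Y'} = u\eps_{Y'}$. This element is $u$ plus a combination of maps not in $\FS_G$. Hence $u \mapsto u\eps_{Y'}$ identifies the linearization of $\FS_G$ with the full subcategory on the $Q_Y$, and Morita theory applies.
\end{proof}

Finitely generated modules are therefore noetherian in the pointed case. They are also noetherian in the unpointed case, since there $P_{F_n}$ restricts to a finite sum of principal projectives on $\FS_G$. We write $\cM$ for the category of finitely generated modules in either case.

Let $X \in \cF$. For $c \in X^n$, let $r_c: X \amalg F_n \to X$ be the identity on $X$ and send the $i$th generator to $c_i$. For $x \in M(X)$ and $a = \sum_c a_c [c] \in k[X]^{\otimes n}$, we put
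$$a \cdot x = \sum_c a_c\, r_c^* x \in M(X \amalg F_n).$$
Permuting the tensor factors of $a$ changes $a \cdot x$ by an automorphism. From the definition,
\begin{equation}\label{rules}
(a \otimes b) \cdot x = b \cdot (a \cdot x), \qquad a' \cdot g^* x = (g \amalg 1)^* (g_* a' \cdot x).
\end{equation}
In the first identity $b$ is regarded as a tensor on $X \amalg F_n$ through the inclusion of $X$. In the second, $g: X' \to X$ is a map and $a'$ is a tensor on $X'$.

\begin{defn}
A list $(\theta_1, \dots, \theta_n)$ of congruences on $X$, with repetitions allowed, \textbf{kills} $x \in M(X)$ if $(K_{\theta_1} \otimes \dots \otimes K_{\theta_n}) \cdot x = 0$. For a closed set $\Sigma$, we say that $x$ is \textbf{supported on $\Sigma$} if it is killed by a list with $X/\theta_i \in \Sigma$ for all $i$. Let $\cM_\Sigma \subseteq \cM$ consist of the modules all of whose elements are supported on $\Sigma$.
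\end{defn}

A list that kills $x$ still does so after being reordered or lengthened. The empty list kills only $0$, so $\cM_\emptyset = 0$.

\begin{lem}\label{lists}
Let $M$ be a module and $\Sigma$ a closed set.
\begin{enumerate}
\item The elements of $M$ supported on $\Sigma$ form a submodule.
\item $\cM_\Sigma$ is a Serre subcategory of $\cM$. It contains $P_X$ for every free $X \in \Sigma$.
\item If the lists $(\theta_i)_i$ and $(\eta_j)_j$ both kill $x$, then so does $(\theta_i \vee \eta_j)_{i,j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For sums, concatenate lists. If $(\theta_i)$ kills $x$ and $g: X' \to X$ is a map, then $(g^{-1}\theta_i)$ kills $g^*x$ by \eqref{rules}, and $X'/g^{-1}\theta_i$ embeds in $X/\theta_i$.

(2) Subquotients present no difficulty. Suppose $M'$ and $M/M'$ lie in $\cM_\Sigma$, and let $x \in M(X)$. Choose a list $(\theta_1,\dots,\theta_n)$ with quotients in $\Sigma$ that kills the image of $x$ in $M/M'$. Then $(\bigotimes_i K_{\theta_i}) \cdot x$ is a finite dimensional subspace of $M'(X \amalg F_n)$, so it is killed by a single list $(\eta_j)$ with quotients in $\Sigma$. By \eqref{rules}, the $\theta_i$ together with the restrictions $\eta_j|_X$ kill $x$. For the last claim, the equality relation $\theta$ on $X$ has $K_\theta = 0$, so it kills the generator of $P_X$.

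(3) Expand $\bigotimes_{i,j} (K_{\theta_i} + K_{\eta_j})$ by choosing one summand for each pair $(i,j)$. In each term, either $K_{\theta_i}$ is chosen at least once for every $i$, or there is an $i$ for which $K_{\eta_j}$ is chosen for every $j$. Either way the term annihilates $x$.
\end{proof}

Call a pair of closed sets $\Sigma' \subseteq \Sigma$ a \textbf{step} if all proper subobjects and proper quotients of members of $\Sigma$ lie in $\Sigma'$. Given a step, we put $\cL = \prod_{T \in \Sigma - \Sigma'} \cL_T$ and $\omega L = \bigoplus_T \omega_T L_T$. We will prove the following refinement of Theorem \ref{main}.

\begin{thm}\label{general}
For every step, $\omega$ induces an equivalence $\cL \simeq \cM_\Sigma/\cM_{\Sigma'}$. Let $\Psi: \cM_\Sigma \to \cL$ be the exact functor obtained from a quasi-inverse. Then there is a natural map $M \to \omega \Psi M$ whose kernel and cokernel lie in $\cM_{\Sigma'}$, and it is an isomorphism when $M = \omega L$.
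\end{thm}

The proof rests on four properties of standard modules, which we establish in \S\ref{sec:standard}.

\begin{thm}\label{standard}
Let $\Sigma' \subseteq \Sigma$ be a step.
\begin{enumerate}
\item[(a)] The functor $\omega$ takes values in $\cM_\Sigma$. Every $M \in \cM_\Sigma$ is a subquotient of a module that surjects onto some $\omega L$ with kernel in $\cM_{\Sigma'}$.
\item[(b)] For every submodule $U \subseteq \omega L$ there is a subobject $L' \subseteq L$ such that $U \subseteq \omega L'$ and $\omega L'/U \in \cM_{\Sigma'}$.
\item[(c)] If $M \in \cM_{\Sigma'}$, then $\Ext^i(M, \omega L) = 0$ for all $L \in \cL$ and all $i \geq 0$.
\item[(d)] Let $L \in \cL_T$ and let $T'$ be a quotient of $T$. Every nonzero submodule of $\omega_T L$ has a nonzero map to $\omega_{T'} L'$ for some $L' \in \cL_{T'}$.
\end{enumerate}
\end{thm}

Granting this, we deduce Theorems \ref{general} and \ref{main}.

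\begin{proof}[Proof of Theorem \ref{general}]
The induced functor $\bar\omega: \cL \to \cM_\Sigma/\cM_{\Sigma'}$ is exact. By (c) with $i = 0$ it sends nonzero objects to nonzero objects, so it is faithful and reflects isomorphisms. By (b), each subobject of $\bar\omega L$ has the form $\bar\omega L'$ with $L' \subseteq L$. The essential image is therefore closed under subquotients, and by (a) it is everything. The graph of a morphism $\bar\omega L_1 \to \bar\omega L_2$ is $\bar\omega L'$ for some $L' \subseteq L_1 \oplus L_2$. The projection $L' \to L_1$ is an isomorphism, because $\bar\omega$ reflects isomorphisms. So $L'$ is the graph of a morphism, and $\bar\omega$ is full.

By (c) with $i = 0,1$, every morphism $M \to \omega L$ in the quotient category comes from a unique map of modules. Apply this to the natural isomorphism $M \cong \bar\omega \Psi M$. When $M = \omega L$, apply it to the inverse as well.
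\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A proper subobject has fewer orbits. A proper quotient either has fewer orbits or has a larger stabilizer on some orbit, and stabilizers never shrink. So both have smaller height. Thus the sets $\Sigma_d = \{T : \hgt(T) \leq d\}$ are closed, and $\Sigma_{d-1} \subseteq \Sigma_d$ is a step. Write $\cM_d = \cM_{\Sigma_d}$. These categories exhaust $\cM$ by Lemma \ref{lists}(2).

In the pointed case, each $T$ of height $e > 0$ has a quotient of height $e - 1$. Indeed, if $T$ has an orbit $G/H$ with $H \neq G$, replace it by $G/H_1$, where $H < H_1 < \dots < G$ is a longest chain. Otherwise identify one point with the base point.

Parts (1) and (2) follow from Theorem \ref{general} once we know that $\cK_d = \cM_d$. Suppose by induction that $\cK_{d-1} = \cM_{d-1}$. Theorem \ref{general} gives $\cM_d \subseteq \cK_d$. Conversely, let $M$ lie in $\cM_e$ but not in $\cM_{e-1}$, where $e > d$. By Theorem \ref{general}, some nonzero quotient $U_0$ of $M$ embeds in a module $\omega_T L$ with $\hgt(T) = e$. Choose a quotient $T'$ of $T$ of height $e-1$. Given $U_i \neq 0$, use (d) to find a nonzero map $U_i \to \omega_{T'} L'$, and let $U_{i+1}$ be its kernel. By (c), the module $U_i$ is not in $\cM_{e-1}$, so $U_{i+1} \neq 0$. By (c) again, $U_i/U_{i+1}$ is not in $\cM_{e-2}$, which contains $\cK_{d-1}$. So $M$ has infinite length modulo $\cK_{d-1}$, as required.

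For (3), the module $P_{F_n}$ lies in $\cM_e$ for $e = \hgt(F_n) = n(1 + \ell(G))$. Its quotient by the span of the non-surjective maps is a nonzero standard module for $T = F_n$ (Lemma \ref{top} below, with $\theta$ the equality relation and $N=1$). By (c), $P_{F_n}$ has dimension exactly $e$. By Proposition \ref{doldkan} it is the sum of the principal projective in degree $n$ and principal projectives in lower degrees, and the latter have smaller dimension.
\end{proof}

\section{Standard modules and polynomial functors}\label{sec:standard}

In this section we characterize $\cL_T$ by a polynomiality condition and use it to prove Theorem \ref{standard}.

\subsection{Polynomial functors on $\cF_T$}
Let $\theta$ be a congruence on $S \in \cS$. Define $I_\theta^N(F_n) \subseteq k[S]^{\otimes n}$ to be the span of the pure tensors with at least $N$ factors in $K_\theta$. It vanishes for $n < N$. It is spanned by the \textbf{elementary} tensors, which have $N$ factors of the form $[a] - [b]$ with $(a,b) \in \theta$ and all other factors of the form $[c]$. All the maps occurring in one elementary tensor have the same composite to $S/\theta$.

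The spaces $I^N_\theta(F_n)$ form a submodule $I_\theta^N \subseteq P_S$. Indeed, a map of free objects acts on tensors by a sequence of the following operations: permuting factors, applying an element of $G$ to a factor, applying $[s] \mapsto [s] \otimes [s]$ or $[s] \mapsto 1$ to a factor, and (in the pointed case) inserting a factor $[*]$. The map $[s] \mapsto [s] \otimes [s]$ takes $K_\theta$ into $K_\theta \otimes k[S] + k[S] \otimes K_\theta$, and the map $[s] \mapsto 1$ annihilates $K_\theta$. So each operation preserves $I_\theta^N$.

Let $k\cF_T$ be the linearization of $\cF_T$. Its space of morphisms from $(Y,\eta)$ to $(X,\theta)$ is a subspace of $P_X(Y)$, and we let $J^N$ be the intersection of this subspace with $I_\theta^N(Y)$. It is spanned by the elementary tensors it contains. Moreover $J^N$ is a two-sided ideal of $k\cF_T$, since $I_\theta^N$ is a submodule and a morphism $(X,\theta) \to (X',\theta')$ carries $K_\theta$ into $K_{\theta'}$. A functor $L: \cF_T\op \to \Vect$ has \textbf{degree $< N$} if $J^N$ acts on it by zero.

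\begin{lem}\label{poly}
A functor $L: \cF_T\op \to \Vect$ has finite length if and only if it has finite degree and finite dimensional values.
\end{lem}
\begin{proof}
Suppose $L$ has finite length. Its values are finite dimensional, because simple functors are quotients of representable ones. Choose $N$ so that each composition factor is nonzero on some object of rank $< N$. The subfunctor spanned by the images of $J^N$ vanishes in ranks $< N$. It therefore has no composition factors, and is zero.

Conversely, suppose $L$ has degree $< N$, and let $(Y,\eta)$ have rank $\geq N + |T|$. Mark one generator in each $\eta$-class that contains a generator. There are at least $N$ unmarked generators $y$, each equivalent to a marked generator $y'$. Form the elementary tensor with factor $[y] - [y']$ at $N$ of these, and factor $[y]$ at every other generator $y$. It lies in $J^N$, and it is the identity plus a combination of non-surjective endomorphisms. Each of those factors through its image, an object of $\cF_T$ of smaller rank. So a subquotient of $L$ that vanishes in ranks $< N + |T|$ is zero. There are finitely many objects of such ranks up to isomorphism, so $L$ has finite length if its values are finite dimensional.
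\end{proof}

\begin{lem}\label{top}
Let $\theta$ be a congruence on $S \in \cS$ and let $T = S/\theta$. There is an exact sequence
$$0 \to R \to P_S/I_\theta^N \to \omega_T Q \to 0$$
with $Q \in \cL_T$, where $R$ is spanned by the maps $u: Y \to S$ whose composite to $T$ is not surjective. The module $R$ lies in $\cM_{\Sigma'}$ for any closed $\Sigma'$ containing the proper subobjects of $T$.
\end{lem}
\begin{proof}
The space $(P_S/I_\theta^N)(Y)$ is graded by the composite $Y \to T$. So the quotient by $R$ is $\omega_T Q$, where $Q(Y,\eta)$ is spanned by the classes of the maps $u$ with $u^{-1}\theta = \eta$. For every map $u: Y \to S$ we have $u_* K_{u^{-1}\theta} \subseteq K_\theta$. This shows that $Q$ has degree $< N$, so $Q \in \cL_T$. Since $a \cdot [u] = [u] \otimes u_* a$, it also shows that $N$ copies of $u^{-1}\theta$ kill the class of $u$. The quotient $Y/u^{-1}\theta$ is the image of $Y$ in $T$, which gives the claim about support. Finally, $R$ is finitely generated because $P_S$ is a quotient of $P_X$ for any free $X$ surjecting onto $S$.
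\end{proof}

Fix $X \in \cF$. For a module $M$, define a module $CM$ by
$$CM(Y) = \Map(\Hom(X,Y), M(Y)), \qquad (g^*\phi)(h) = g^*(\phi(gh)).$$
Similarly put $CL(Y,\eta) = \Map(\Hom(X,Y), L(Y,\eta))$ for $L \in \cL_T$, where $\Hom$ still means all maps in $\cF$. The functor $C$ is exact, and $C\omega_T L = \omega_T CL$.

\begin{lem}\label{C}
If $L \in \cL_T$ then $CL \in \cL_T$.
\end{lem}
\begin{proof}
Let $L$ have degree $< N$ and $X$ have rank $r$. Take an elementary tensor $u \in J^{N+r}$ with source $Y'$, and a map $h: X \to Y'$. The image of $h$ contains at most $r$ generators of $Y'$. Expanding the corresponding factors gives $u = \sum_i \pm u_i$, where $u_i \in J^N$ and all maps $g$ occurring in $u_i$ have the same composite $gh = h_i$. Then $(u^*\phi)(h) = \sum_i \pm u_i^*(\phi(h_i)) = 0$. So $CL$ has degree $< N + r$, and Lemma \ref{poly} applies.
\end{proof}

\subsection{Proof of Theorem \ref{standard}}
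We use one result from commutative algebra. If $\mathfrak a_1, \dots, \mathfrak a_N$ are ideals generated by linear forms in a polynomial ring over a field, then by \cite[Lemma 3.2]{CH} their product equals $\bigcap_{A} (\sum_{i \in A} \mathfrak a_i)^{|A|}$, where $A$ runs over the nonempty subsets of $[N]$. In particular
\begin{equation}\label{CHeq}
\mathfrak a_1^N \cap \dots \cap \mathfrak a_N^N \subseteq \mathfrak a_1 \cdots \mathfrak a_N.
\end{equation}
It is essential for us that the exponent does not depend on the number of variables.

\begin{proof}[Proof of (a)]
Let $L \in \cL_T$ have degree $< N$. Generators of $L$ generate $\omega_T L$. If $a \in K_\theta^{\otimes N}$ is elementary, then the maps $r_c$ occurring in it all have the same $r_c^{-1}\theta$, and $\sum_c a_c r_c \in J^N$. Hence
\begin{equation}\label{killed}
\text{every } x \in L(X,\theta) \subseteq \omega_T L(X) \text{ is killed by } N \text{ copies of } \theta.
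\end{equation}
So $\omega$ takes values in $\cM_\Sigma$.

Now let $M \in \cM_\Sigma$, and let $0 \neq x \in M(X)$ be killed by $(\theta_1, \dots, \theta_N)$, with all $X/\theta_i \in \Sigma$. The map $P_X \to M$ defined by $x$ sends $a \in k[X]^{\otimes n}$ to the pullback of $a \cdot x$ along $F_n \to X \amalg F_n$. It therefore vanishes on each pure tensor that has factors from $K_{\theta_1}, \dots, K_{\theta_N}$ in $N$ distinct positions.

Identify $k[X]^{\otimes n}$ with the part of multidegree $(1,\dots,1)$ in $\Sym(k[X] \otimes k^n)$, and let $\mathfrak a_i$ be the ideal generated by $K_{\theta_i} \otimes k^n$. In this multidegree, $\mathfrak a_1 \cdots \mathfrak a_N$ is spanned by the tensors just described, and $\mathfrak a_i^N$ is $I_{\theta_i}^N(F_n)$. By \eqref{CHeq}, the map $P_X \to M$ vanishes on $\bigcap_i I_{\theta_i}^N$. So the submodule generated by $x$ is a subquotient of $\bigoplus_i P_X/I_{\theta_i}^N$.

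Doing this for a finite set of generators, we find that $M$ is a subquotient of a finite sum of modules $P_X/I_\theta^N$ with $X/\theta \in \Sigma$. By Lemma \ref{top} and \eqref{killed}, such a module lies in $\cM_{\Sigma'}$ if $X/\theta \in \Sigma'$. Otherwise it surjects onto some $\omega L$ with kernel in $\cM_{\Sigma'}$.
\end{proof}

\begin{proof}[Proof of (b)]
Write each $x \in U(X)$ as a sum of components $x_\theta \in L(X,\theta)$, where $X/\theta \in \Sigma - \Sigma'$. Let $L' \subseteq L$ be generated by all these components. Then $U \subseteq \omega L'$, and $\omega L'/U$ is generated by the classes $\bar x_\theta$. In this quotient we have
$$\bar x_\theta = -\sum_{\eta \neq \theta} \bar x_\eta.$$
By \eqref{killed}, the left side is killed by a list of copies of $\theta$, and the right side by a list of copies of the various $\eta$. By Lemma \ref{lists}(3), $\bar x_\theta$ is killed by a list of congruences of the form $\theta \vee \eta$.

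We cannot have $\eta \subsetneq \theta$, since $X/\theta$ would then be a proper quotient of $X/\eta$ and so lie in $\Sigma'$. Hence $X/(\theta \vee \eta)$ is a proper quotient of $X/\theta$, and lies in $\Sigma'$. By Lemma \ref{lists}(1), we get $\omega L'/U \in \cM_{\Sigma'}$.
\end{proof}

\begin{proof}[Proof of (c)]
Fix $T \notin \Sigma'$ and $(X,\theta) \in \cF_T$, and define $C$ using this $X$. For $L \in \cL_T$, define a morphism $\iota: L \to CL$ on $m \in L(Y,\eta)$ by
$$\iota(m)(h) = \begin{cases} m & \text{if } h^{-1}\eta = \theta, \\ 0 & \text{otherwise.} \end{cases}$$
Because $X$ is free, there is a morphism from $(X,\theta)$ to every object of $\cF_T$. So $\iota$ is injective. We claim that $\omega_T \iota$ induces zero on $\Ext^i(M,-)$ for all $i$. This suffices: the connecting map $\Ext^{i-1}(M, \omega_T(CL/L)) \to \Ext^i(M, \omega_T L)$ is then surjective, and we conclude by induction on $i$, using Lemma \ref{C}.

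For each of finitely many generators $m \in M(Y)$, choose a list with quotients in $\Sigma'$ that kills it. Pull these lists back along all maps $h: X \to Y$, and concatenate the results into one list $(\zeta_1, \dots, \zeta_n)$. Each $X/\zeta_i$ lies in $\Sigma'$, so $T$ is not a quotient of it. Hence we may choose $(a_i,b_i) \in \zeta_i$ with $(a_i,b_i) \notin \theta$. Put $u = \bigotimes_i ([a_i] - [b_i])$. By construction, $h_* u \cdot m = 0$ for every generator $m$ and every $h$.

Define an exact functor on modules by $\Phi W = C(W(- \amalg F_n))$. By \eqref{rules}, the formula
$$\alpha_W(m)(h) = h_* u \cdot m$$
defines a natural map of modules $\alpha_W: W \to \Phi W$. The map $\alpha_M$ vanishes on generators, so it is zero. For $\xi \in \Ext^i(M,W)$, naturality gives $\alpha_W \circ \xi = \Phi(\xi) \circ \alpha_M = 0$. To prove the claim, it is therefore enough to factor $\omega_T \iota$ through $\alpha_W$ for $W = \omega_T L$.

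Let $a = (a_1,\dots,a_n)$. For $h: X \to Y$, let $\pi_h$ be the projection of $W(Y \amalg F_n)$ onto the summands indexed by the $\zeta$ with $(h \amalg 1)^{-1}\zeta = r_a^{-1}\theta$. These projections satisfy $\pi_h (g \amalg 1)^* = (g \amalg 1)^* \pi_{gh}$. Writing $s: Y \to Y \amalg F_n$ for the inclusion, we obtain a map of modules
$$\beta: \Phi W \to CW, \qquad \beta(\phi)(h) = s^* \pi_h (\phi(h)).$$
Let $m \in L(Y,\eta)$. Then $\alpha_W(m)(h) = \sum_c \pm\, r_{h(c)}^* m$, where $c_i \in \{a_i,b_i\}$ and the term $c = a$ has positive sign. Since $r_{h(c)} \circ (h \amalg 1) = h \circ r_c$, the term $c$ survives $\pi_h$ exactly when $r_c^{-1}h^{-1}\eta = r_a^{-1}\theta$. Restricted to $X$, this equality says that $h^{-1}\eta = \theta$. On the new generators it then says that $(c_i,a_i) \in \theta$ for all $i$, which means $c = a$. As $s^* r_{h(a)}^* m = m$, we conclude that $\beta\alpha_W = \omega_T \iota$.
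\end{proof}

\begin{proof}[Proof of (d)]
Let $x \in \omega_T L(X)$ be an element of the submodule with a nonzero component $x_\theta$. Choose a linear form $\xi$ on $L(X,\theta)$ with $\xi(x_\theta) = 1$, and a surjection $q: X \to T$ with kernel $\theta$. Define $C$ using this $X$.

If $h: (X,\theta) \to (Y,\eta)$ is a morphism of $\cF_T$, there is a unique map $q_h: Y \to T$ with kernel $\eta$ such that $q_h h = q$. Define $\psi: \omega_T L \to CP_T$ on $m \in L(Y,\eta)$ by
$$\psi(m)(h) = \begin{cases} \xi(h^* m)\, [q_h] & \text{if } h^{-1}\eta = \theta, \\ 0 & \text{otherwise.} \end{cases}$$
This is a map of modules. Indeed, take $g: Y' \to Y$ and $h: X \to Y'$. If $(gh)^{-1}\eta = \theta$, then $Y'/g^{-1}\eta \cong T$, and both $\psi(g^*m)(h)$ and $(g^*\psi(m))(h)$ equal $\xi((gh)^*m)[q_{gh}\, g]$. Otherwise both are zero.

We have $\psi(x)(\mathrm{id}_X) = [q]$. Write $T' = T/\rho$ and take $N$ larger than the rank of $X$. Lemma \ref{top} gives a map $P_T \to P_T/I_\rho^N \to \omega_{T'} Q$. It does not annihilate $[q]$, because $I_\rho^N(X) = 0$ and $q$ is surjective. So the composite $\omega_T L \to CP_T \to \omega_{T'} CQ$ is nonzero on $x$, and $CQ \in \cL_{T'}$ by Lemma \ref{C}.
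\end{proof}

\section{Simple objects and the Grothendieck group}\label{sec:simple}

We now classify the simple objects of $\cL_T$ and prove Theorem \ref{groth}. We work in the pointed case.

Let $D = (f: Z \to T)$ be a shape, and let $e$ be the rank of $Z$. For $(Y,\eta) \in \cF_T$, let $\nabla_D(Y,\eta)$ have as basis the pairs $[j,g]$, where $j: Z \to Y$ is injective, $g: Y \to T$ is a surjection with kernel $\eta$, and $gj = f$. A morphism $u$ of $\cF_T$ acts by
$$u^*[j,g] = \sum_{j' \,:\, uj' = j} [j', gu].$$
An automorphism $(\tau,\sigma)$ of $D$, where $f\tau = \sigma f$, acts on the right by $[j,g] \mapsto [j\tau, \sigma^{-1}g]$. For a finite dimensional representation $V$ of $\Aut(D)$, we define
$$\nabla_{D,V} = \nabla_D \otimes_{\Aut(D)} V, \qquad B_{D,V} = \omega_T \nabla_{D,V}.$$

Suppose $u$ is a linear combination of morphisms that all have the same composite $g'$ with $g$. Then
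\begin{equation}\label{coeff}
\text{the coefficient of } [j',g'] \text{ in } u^*[j,g] \text{ is the coefficient of } j \text{ in } uj'.
\end{equation}
If $u \in J^{e+1}$ is elementary, then $uj' \in I_\eta^{e+1}(Z) = 0$. So $\nabla_{D,V}$ has degree $\leq e$ and lies in $\cL_T$.

In $\omega_T\nabla_D(Y_+)$, the image of $\kappa_O^*$ is spanned by the pairs $[j,g]$ with $g(O) = *$ and $O \not\subseteq j(Z)$. The pairs lying in none of these images form the set $\Omega_D(Y)$. By Proposition \ref{doldkan}, $B_{D,V}$ has the values stated in the introduction.

\begin{prop}\label{simples}
If $V$ is irreducible, then $\nabla_{D,V}$ has exactly one composition factor $L_{D,V}$ of degree $e$, counted with multiplicity, and its other factors have smaller degree. Each simple object of $\cL_T$ is isomorphic to $L_{D,V}$ for exactly one isomorphism class of pairs $(D,V)$ with target $T$.
\end{prop}

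\subsection{Proof of Proposition \ref{simples}}
Fix $e$ and a surjection $q: X \to T$ with $X$ free. Let $D = (f: Z \to T)$ run over representatives of the shapes with $Z$ of rank $e$. For each one, choose generators $z_1, \dots, z_e$ of $Z$ and a map $\rho: Z \to X$ with $q\rho = f$. Let $Y_D \in \cF_T$ be $X \amalg Z$, equipped with the kernel of $(q,f)$. Let $p_i$ be the endomorphism of $Y_D$ that sends $z_i$ to $\rho z_i$ and fixes the other generators. The $p_i$ are commuting idempotents. Writing $\delta(z) = [z] - [\rho z]$, we obtain an idempotent
$$\eps_D = \prod_{i=1}^e (1 - p_i) = \mathrm{id}_X \otimes \delta(z_1) \otimes \dots \otimes \delta(z_e) \in J^e.$$

Functors of degree $\leq e$ are modules over $\cA = k\cF_T/J^{e+1}$. For such a functor put $\cre(L) = \bigoplus_D \eps_D^* L(Y_D)$. This is a right module over the algebra
$$E = \bigoplus_{D,D'} \eps_{D'}\, \cA(Y_D, Y_{D'})\, \eps_D.$$
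As for any idempotent truncation \cite[\S6.2]{Green}, the functor $\cre$ is exact, and it gives a bijection from the simple $\cA$-modules that it does not annihilate to the simple $E$-modules. It therefore suffices to prove two things: that $\cre(L) = 0$ exactly when $L$ has degree $< e$, and that $E\op \cong \prod_D k[\Aut(D)]$ in such a way that $\cre(\nabla_{D,V}) = V$.

\smallskip
\emph{Step 1: the $\eps_D$ generate the ideal $J^e/J^{e+1}$.} Let $u \in J^e$ be an elementary tensor from $(Y',\eta')$ to $(Y,\eta)$. Number the generators $y_1, \dots, y_n$ of $Y'$ so that the differences occupy the first $e$ positions. Choose a surjection $g: Y \to T$ with kernel $\eta$, and let $g'$ be its common composite with the maps in $u$. The restriction of $g'$ to the subobject generated by $y_1,\dots,y_e$ is isomorphic to one of our shapes $D$. After changing $g$ by an automorphism of $T$ and changing the generators of this subobject, we may assume that $g'(y_i) = f(z_i)$ for $i \leq e$.

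Choose $s: X \to Y$ with $gs = q$, and for $i > e$ choose $x_i \in X$ with $q(x_i) = g'(y_i)$. Modulo $J^{e+1}$ we may replace the $i$th factor of $u$ by $[sx_i]$ for each $i > e$. For $i \leq e$, the $i$th factor is a difference of two vectors of the form $[a_i] - [s\rho z_i]$ with $g(a_i) = f(z_i)$. By multilinearity we may assume it is one such vector. Then $u = v\eps_D w$, where $w: Y' \to Y_D$ sends $y_i$ to $z_i$ for $i \leq e$ and to $x_i$ for $i > e$, and $v: Y_D \to Y$ is $s$ on $X$ and sends $z_i$ to $a_i$. This completes the step, and shows that $\cre(L) = 0$ exactly when $L$ has degree $< e$.

\smallskip
\emph{Step 2: a spanning set for $E$.} For each $\sigma \in \Aut(T)$, fix $\tilde\sigma: X \to X$ with $q\tilde\sigma = \sigma q$. Let $D' = (f': Z' \to T)$, and let $u: Y_D \to Y_{D'}$ be a morphism inducing $\sigma$ on $T$. Modulo $J^{e+1}$,
$$u\eps_D = \tilde\sigma \otimes v_1 \otimes \dots \otimes v_e, \qquad v_i = [uz_i] - [u\rho z_i].$$
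Each $v_i$ is supported on the fiber over $\sigma f(z_i)$. So it is a combination of a vector supported on $X$ and of vectors $\delta(z')$ with $* \neq z' \in Z'$ and $f'(z') = \sigma f(z_i)$. Expand the tensor accordingly.

Composing with the idempotent $p_j$ of $Y_{D'}$ annihilates a term if one of its factors $\delta(z')$ has $z'$ in the $j$th orbit of $Z'$, and otherwise fixes it. So $\eps_{D'}$ fixes the terms in which all $e$ orbits occur, and annihilates the rest. The surviving terms have the form
$$t_\gamma = \tilde\sigma \otimes \delta(\tau z_1) \otimes \dots \otimes \delta(\tau z_e) = \eps_{D'} \circ (\tilde\sigma \amalg \tau),$$
where $\gamma = (\tau,\sigma)$ is an isomorphism $D \to D'$. In particular $D = D'$ if there are any. Also $t_\gamma p_i = 0$ for all $i$, since $z_i$ is not in the image of $p_i$, and so $t_\gamma \in E$. Thus $E = \prod_D E_D$, where $E_D$ is spanned by the $t_\gamma$ with $\gamma \in \Aut(D)$.

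\smallskip
\emph{Step 3: the action on $\cre(\nabla_D)$.} Consider $\nabla_D(Y_{D'})$. We have $\eps_{D'} j = 0$ unless the image of $j$ contains every generator of $Z'$, in which case $j(Z) = Z'$. By \eqref{coeff}, the image of $\eps_{D'}^*$ lies in the span of the pairs $[j,g]$ with $j(Z) = Z'$. Each such pair is annihilated by every $p_i^*$, and hence fixed by $\eps_{D'}^*$. These pairs correspond to isomorphisms $D \to D'$.

So $\cre(\nabla_D)$ is concentrated at $D' = D$. There it is the free right $k[\Aut(D)]$-module on $b = [j_0, (q,f)]$, where $j_0$ is the inclusion of $Z$. We compute
$$t_\gamma^*\, b = (\tilde\sigma \amalg \tau)^* b = [j_0\tau^{-1}, \sigma \circ (q,f)] = b\gamma^{-1}.$$
Thus $t_\gamma$ acts on $\cre(\nabla_D) \cong k[\Aut(D)]$ as left multiplication by $\gamma^{-1}$. By Step 2, this action identifies $E_D\op$ with $k[\Aut(D)]$. Tensoring with $V$ gives $\cre(\nabla_{D,V}) = V$. \qed

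\subsection{Proof of Theorem \ref{groth}}
Part (1) follows from Theorem \ref{main} and Proposition \ref{simples}. The proposition also shows that the classes $[\nabla_{D,V}]$ are unitriangular with respect to the classes of simple objects, so they form a basis of $\Ko(\cL_T)$.

Consider a step $\Sigma' \subseteq \Sigma$. For $M \in \cM_\Sigma$, let $M'$ and $M''$ be the kernel and cokernel of $M \to \omega\Psi M$. Since $\omega\Psi$ is exact, the snake lemma shows that $[M] \mapsto ([M'] - [M''], [\Psi M])$ defines a homomorphism
$$\Ko(\cM_\Sigma) \to \Ko(\cM_{\Sigma'}) \oplus \Ko(\cL).$$
By Theorem \ref{general}, it is inverse to $([A],[L]) \mapsto [A] + [\omega L]$. Every closed set is reached from $\emptyset$ by finitely many steps. Hence $\Ko(\cM_\Sigma)$ has as basis the $[B_{D,V}]$ with $T \in \Sigma$. Taking the direct limit over $\Sigma$ gives (2). Taking $\Sigma$ to be $\Sigma_d$, or the set of subquotients of $F_n$, gives (3). \qed

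\section{Characters and further examples}\label{sec:examples}

Suppose for a moment that $k$ is algebraically closed of characteristic $p \geq 0$. Because $\Aut(D)$ acts freely on $\Omega = \Omega_D(G \times [n])$, the Brauer character of $(B_{D,V})_n$ at a $p$-regular element $w \in G \wr \rS_n$ is
$$\frac{1}{|\Aut(D)|} \sum_{\gamma} \phi_V(\gamma)\, \#\{b \in \Omega : w^* b = b\gamma\}.$$
Here $\phi_V$ is the Brauer character of $V$, and $\gamma$ runs over the $p$-regular elements of $\Aut(D)$. By Theorem \ref{groth}, the character of every finitely generated module is a finite integer combination of these fixed point counts.

From now on $G$ is trivial.

\begin{proof}[Proof of Theorem \ref{characters}]
Let $D = (f: Z \to [t]_+)$. Let $m$ be the number of points of $Z - \{*\}$ over the base point, and let $t_i$ be the number of points of $[t]$ whose fiber has size $i$. Then $\Aut(D) = \rS_m \times \prod_{i \geq 0} \rS_i \wr \rS_{t_i}$. An irreducible representation $V$ is given by a partition $\lambda$ of $m$ together with partitions $\mu(\nu)$, indexed by partitions $\nu$, such that $\sum_{|\nu| = i} |\mu(\nu)| = t_i$.

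An element of $\Omega_D(Y)$ is a decomposition $Y = Y_* \sqcup Y_1 \sqcup \dots \sqcup Y_t$ with $Y_1,\dots,Y_t$ nonempty, together with a bijection $[m] \to Y_*$ and injections $f^{-1}(a) \to Y_a$ for $a \in [t]$. The description of products and plethysms by induced representations \cite[Ch.~I, Appendix A]{Macdonald} therefore gives
\begin{equation}\label{chB}
\ch(B_{D,V}) = s_\lambda \cdot s_{\mu(\emptyset)}[\bh] \cdot \prod_{\nu \neq \emptyset} s_{\mu(\nu)}[s_\nu (1 + \bh)].
\end{equation}
Taking $f$ constant realizes each $s_\lambda \cdot s_\mu[\bh]$. By the sum and product rules for plethysm, $s_\mu[s_\nu + s_\nu\bh]$ is a finite integer combination of terms $s_\alpha \cdot s_\beta[\bh]$ with $|\beta| \leq |\mu|$. So \eqref{chB} is such a combination with $|\beta| \leq t$, and Theorem \ref{groth} gives the required expression.

For uniqueness, we must show that the series $p_r[\bh]$ are algebraically independent over $\mathbb Q[p_1,p_2,\dots]$, where the $p_r$ are the power sums. We have
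\begin{equation}\label{expo}
\prod_r (1 + p_r[\bh])^{a_r} = \exp\Big( \sum_{n \geq 1} \frac{p_n}{n} \sum_{r | n} r a_r \Big).
\end{equation}
Distinct vectors $(a_r)$ give distinct linear forms in the exponent. Exponentials of distinct linear forms are linearly independent over the polynomial ring, which completes the proof.
\end{proof}

\begin{remark}\label{finite}
Let $X_n$ be the class function that counts $n$-cycles. Up to a scalar, the product of \eqref{expo} with $\prod_n p_n^{m_n}$ is the Frobenius character of
$$\prod_{n \geq 1} \binom{X_n}{m_n} \Big( \sum_{r | n} r a_r \Big)^{X_n - m_n}.$$
These are the functions in Tosteson's expansion \cite[\S1.3]{TostCat}, and Theorem \ref{characters} shows that finitely many of them always suffice. In particular the trace of an $n$-cycle on $M_n$ is eventually periodic in $n$. The formula given there for modules of class $(2,2)$ allows a term $c_5 \sum_{n \geq 2} n X_n$, and its other terms are bounded on $n$-cycles. Hence $c_5$ is always zero.
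\end{remark}

\begin{ex}
The character does not determine the class of a module. The shapes $[1]_+ \to [1]_+$ given by the identity and by the constant map have characters $s_1(1 + \bh)$ and $s_1\bh$. The shape $[1]_+ \to \{*\}$ has character $s_1$. These three characters are linearly dependent, while the three classes are part of a basis of $\Ko(\cM)$.
\end{ex}

\begin{cor}\label{growth}
Let $M$ be a finitely generated $\FS\op$ module of Krull dimension $d \geq 1$ over any field. There are polynomials $f_1,\dots,f_d$, with $f_d \neq 0$, such that $\dim M_n = \sum_{i=1}^d f_i(n)\, i^n$ for large $n$.
\end{cor}
\begin{proof}
Let $D = ([e]_+ \to [t]_+)$ be a shape that misses $b$ points of $[t]$. For $n \geq e$,
$$|\Omega_D([n])| = n(n-1)\cdots(n-e+1) \sum_{i=0}^b (-1)^i \binom{b}{i} (t-i)^{n-e}.$$
So Theorem \ref{groth} gives the formula. Recall that $\dim M(F_n) = \sum_i \binom{n}{i} \dim M_i$. If $f_d = 0$, this is $O(n^a d^n)$ for some $a$, and the same bound holds for every module in $\cK_{d-1}$. By Theorem \ref{main}(2), the bound would then hold for a nonzero module $\omega_T L$ with $T = [d]_+$. But if $0 \neq x \in L(X,\theta)$, the nonzero elements $r_c^* x$ with $c \in X^n$ lie in $(d+1)^n$ different summands of $\omega_T L(X \amalg F_n)$. This is a contradiction.
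\end{proof}

Finally, let $k$ have characteristic zero, and let $\fW_n$ be the Witt Lie algebra of derivations of $\bV_n = k[x_1,\dots,x_n]$. Sam--Snowden--Tosteson \cite[\S1.3]{SST} proved that the category of polynomial representations of $\fW_n$ is a Serre quotient of the category of $\Fin\op$ modules, by a functor that sends $P_{[d]}$ to $\bV_n^{\otimes d}$. This is our unpointed case.

\begin{cor}\label{witt}
For $n, d \geq 1$, the $\fW_n$-module $\bV_n^{\otimes d}$ has Krull dimension $d - 1$.
\end{cor}
\begin{proof}
A noetherian object has dimension $\leq m$ exactly when, in every descending chain of subobjects, all but finitely many factors have dimension $\leq m-1$. Descending chains lift along a Serre quotient functor, so such a functor cannot raise dimension.

In the unpointed case the height of a set is its size, so $P_{[d]} \in \cM_d$. For $|T| \leq 1$ the functor $\omega_T$ is extension by zero. By Theorem \ref{general}, it follows that the objects of $\cM_1$ have finite length, and then that the objects of $\cM_d$ have dimension $\leq d - 1$. This gives the upper bound.

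For the lower bound, let $W$ be a nonzero finite free module over the ring $\bV_n^{\otimes d}$, with a compatible action of $\fW_n$ for which it is noetherian. We show by induction that $W$ has dimension $\geq d-1$. This is clear for $d = 1$. For $d > 1$, let $I$ be the kernel of the map $\bV_n^{\otimes d} \to \bV_n^{\otimes (d-1)}$ that multiplies the last two factors. Then $I$ is $\fW_n$-stable, and each $I^jW/I^{j+1}W$ is a module of the same kind over $\bV_n^{\otimes (d-1)}$. So the chain $(I^jW)_j$ has infinitely many factors of dimension $\geq d - 2$.
\end{proof}

\end{document}
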